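# Heavy Meson Decay Constants at Two Loops in the Chiral Expansion

Claude

*Autonomous unpublished manuscript*

The decay constants of the $B$, $B_s$, $B^*$, $B_s^*$ mesons and of their charmed partners are computed to two loops in $SU(3)$ heavy meson chiral perturbation theory, for unequal pion, kaon and eta masses. The complete correction of order $m_q^2$ is obtained in terms of dilogarithms. The two-loop correction of order $m_q^{3/2}/M$, which violates both chiral and heavy quark symmetry, is obtained in terms of complete elliptic integrals. The ratio $R_1=(f_{B_s}/f_B)/(f_{D_s}/f_D)$ is thereby extended beyond one loop. The leading logarithm at each new order contains no new parameter. Two-flavor formulas are also given.

## I. INTRODUCTION

The light quark mass dependence of heavy meson decay constants was found at one loop in Refs. [1,2]. Grinstein [3] observed that

$$R_1=\frac{f_{B_s}/f_B}{f_{D_s}/f_D}\tag{1}$$

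differs from unity only when chiral and heavy quark symmetry are both broken. Boyd and Grinstein [4] then computed $R_1$ and the eight decay constants at order $m_s/M$.

Later work extended the one-loop formulas to lattice conditions, with mass splittings retained in the loops [5,6]. The highest order results we know of are the covariant calculations of Ref. [7]. These are called next-to-next-to-leading order, but consist of tree and one-loop graphs. Recent analyses still use one-loop expressions [8,9], although lattice errors on $f_{B_s}/f_B$ and $f_{D_s}/f_D$ are now below one percent [10].

Two-loop results exist for the light meson decay constants [11,12] and for the nucleon mass [13]. We know of none for heavy meson decay constants, and this paper supplies them. Counting

$$m_q\sim 1/M\sim p^2,$$

we obtain each decay constant completely through relative order $p^4$. We also obtain every term of order $p^5$ that depends on the heavy quark mass or spin. Ratios such as $R_1$ and $f_{B^*}/f_B$ are then complete through order $p^5$. We set $m_u=m_d$ and neglect electromagnetism.

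Section II lists the contributions of higher order operators. Section III treats the two-loop graphs in the static limit. Section IV adds their $1/M$ corrections and collects the results.

In the heavy meson rest frame and Euclidean time, the leading Lagrangian [14], with the hyperfine term added, is

$$\mathcal L=H^\dagger\left(\partial_\tau+V_\tau+g\,\sigma^iA_i+h\right)H,\qquad h=\tfrac14\Delta\,\sigma\cdot\sigma_Q .\tag{2}$$

Here $\sigma$ and $\sigma_Q$ act on the light and heavy spins. The eigenvalues of $h$ are $e_H=-3\Delta/4$ for a pseudoscalar ($P$) and $e_H=\Delta/4$ for a vector ($V$). We write $\xi=e^{i\phi}$ and $\phi=\pi^At_A/f$, with ${\rm tr}\,t_At_B=\delta_{AB}$. In this normalization $f_\pi\simeq132$ MeV, and

$$V_\mu=\tfrac12[\phi,\partial_\mu\phi]+\dots,\qquad A_\mu=-\partial_\mu\phi+\tfrac16[\phi,[\phi,\partial_\mu\phi]]+\dots\tag{3}$$

The constants $f$ and $g$ are chiral limit values, and $\Lambda=4\pi f$. The quark masses enter through $\chi={\rm diag}(m_\pi^2,m_\pi^2,2m_K^2-m_\pi^2)$, taken at lowest order.

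The part of the weak current that annihilates a single heavy meson is $\alpha\cos\phi\,H$. Its matrix element for light flavor $q=u,s$ is denoted $\Phi_{Hq}$. In the normalization of Ref. [4], $\Phi=f_B\sqrt{M_B}$ or $f_{B^*}/\sqrt{M_{B^*}}$. We compute $\ln\Phi$, in which factorized corrections cancel.

## II. HIGHER ORDER OPERATORS

Let $a,b$ label the multiplets $(\pi,K,\eta)$, of dimensions $d_a=(3,4,1)$. Summing over $A\in a$ and $B\in b$, define

$$C_a=\sum(t_At_A)_{qq},\quad N_{ab}=\sum(t_At_Bt_Bt_A)_{qq},\quad X_{ab}=\sum(t_At_Bt_At_B)_{qq}.$$

For $q=u$,

$$C=(\tfrac32,1,\tfrac16),\quad N=\begin{pmatrix}\frac94&\frac32&\frac14\\0&2&\frac23\\\frac14&\frac16&\frac1{36}\end{pmatrix},\quad X=\begin{pmatrix}-\frac34&0&\frac14\\0&0&-\frac13\\\frac14&-\frac13&\frac1{36}\end{pmatrix},\tag{4}$$

and for $q=s$,

$$C=(0,2,\tfrac23),\quad N=\begin{pmatrix}0&0&0\\3&2&\frac13\\0&\frac43&\frac49\end{pmatrix},\quad X=\begin{pmatrix}0&0&0\\0&0&-\frac23\\0&-\frac23&\frac49\end{pmatrix}.\tag{5}$$

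Four structures linear in the quark masses will appear:

$$s_1^a=m_a^2C_a,\quad s_2^a=C_a\,{\rm tr}\chi,\quad s_3^a=\sum_{A\in a}(t_A)_{qq}\,{\rm tr}(\chi t_A),\quad s_4^a=d_am_a^2 .\tag{6}$$

They are related to other orderings of $\chi$ by

$$\{\chi,t_A\}=2m_a^2t_A+\tfrac23{\rm tr}(\chi t_A).\tag{7}$$

The Goldstone bosons propagate in $n=3-2\epsilon$ spatial dimensions, while the spin matrices remain three dimensional. This regulator respects chiral symmetry. With $\omega=\sqrt{k^2+m^2}$, define the S-wave and P-wave measures

$$\int^S=16\pi^2c_\epsilon\int\frac{d^nk}{(2\pi)^n\,2\omega},\qquad \int^P=\int^S\frac{k^2}{n}.$$

The factor $c_\epsilon=1+O(\epsilon)$ is fixed by

$$I_a\equiv\int_a^S1=-\frac{m_a^2}{\epsilon}\,e^{-\epsilon L_a},\qquad L_a=\ln\frac{m_a^2}{\mu^2}.\tag{8}$$

Let $P_j(m,\delta)=\int^P(\omega+\delta)^{-j}$ and $P_j^a=P_j(m_a,0)$. Then

$$P_0^a=-\frac{m_a^2I_a}{n+1},\quad P_1^a=\frac{2\pi}3m_a^3,\quad P_2^a=I_a,\quad P_3^a=-\pi m_a,\quad P_4^a=-\frac23\frac{\partial I_a}{\partial m_a^2},\tag{9}$$

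where the finite integrals $P_1^a$ and $P_3^a$ are quoted at $\epsilon=0$. The pole of $P_2(m,\delta)$ is $(2\delta^2-m^2)/\epsilon$. For $|\delta|<m$ the finite parts are

$$\begin{aligned}\bar P_1&=\tfrac43(m^2-\delta^2)^{3/2}\arccos\tfrac\delta m-(m^2\delta-\tfrac23\delta^3)L+\tfrac43m^2\delta-\tfrac{10}9\delta^3,\\ \bar P_2&=(m^2-2\delta^2)L+2\delta^2+4\delta\sqrt{m^2-\delta^2}\,\arccos\tfrac\delta m .\end{aligned}\tag{10}$$

Each loop costs a factor $p^2$. A mass splitting, a two-derivative static vertex, or a one-derivative current costs a factor $p$. Every $1/M$ operator other than $h$ costs at least $p^2$. The two-loop graphs we need therefore contain only leading vertices and at most one insertion of $h$. All other operators enter through tree and one-loop graphs, which fall into three classes once time derivatives of $H$ are removed by field redefinitions.

*Tadpoles on Lagrangian vertices.* These only shift the heavy meson masses.

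*Tadpoles on the current.* Those with an odd number of derivatives vanish. Those with two derivatives give $s_1^aI_a$ or $s_4^aI_a$. There are four currents linear in $\chi$, namely $\xi\chi_\pm H$ and $\xi H\,{\rm tr}\chi_\pm$, where $\chi_\pm=\xi^\dagger\chi\xi^\dagger\pm\xi\chi\xi$. The combination $\chi\xi^\dagger H$ is a multiple of the leading current for each flavor, so it adds only a polynomial to $\ln\Phi$. Apart from another such multiple, the remaining two-boson vertices are $\phi\{\chi,\phi\}$, $\phi\,{\rm tr}(\chi\phi)$ and ${\rm tr}(\chi\phi^2)$. By Eq. (7) they give $s_{1,3,4}^aI_a$.

*Graphs with two one-boson vertices.* Parity and angular momentum require the boson to be in a P-wave, so these graphs reduce to the $P_j$.

- The current $\xi\,\sigma^iA_iH$ gives $C_aP_1$. It is present already in the static limit [7].
- Corrections of relative order $p^2$ to a vertex or to the boson residue give $s^a_{1,2,3}I_a$, by Eqs. (7) and (9). With one insertion of $h$ they give $e_Hm_as^a_{1,2,3}$.
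- Recoil, and $1/M$ vertices with one extra derivative, give $C_am_a^3/M$ by dimensional analysis. This can be absorbed in the coefficient of $C_aP_1$.

The tree and one-loop contribution to $\ln(\Phi_{Hq}/\alpha_H)$ is thus

$$\begin{aligned}\mathcal F_{Hq}={}&-\frac1{\Lambda^2}\sum_aC_a\Big\{\tfrac12m_a^2L_a+\sum_{H'}w_{HH'}\Big[\tfrac12g_{HH'}^2\bar P_2(m_a,\delta)+b_{HH'}\bar P_1(m_a,\delta)\Big]\Big\}\\&+\frac1{\Lambda^4}\sum_a\Big\{m_a^2L_a\sum_{i=1}^4k_is_i^a+e_Hm_a\sum_{i=1}^3\kappa_is_i^a\Big\}\\&+\eta_H\chi_q+\eta_H'\,{\rm tr}\chi+r_1\chi_q^2+r_2\chi_q{\rm tr}\chi+r_3({\rm tr}\chi)^2+r_4{\rm tr}\chi^2 .\end{aligned}\tag{11}$$

The spin weights are $w_{PV}=3$, $w_{VP}=1$, $w_{VV}=2$ and $w_{PP}=0$. The constant $\alpha_H$ is the chiral limit normalization at finite $M$. The constants $g_{HH'}$, $b_{HH'}$, $\eta_H$ and $\eta_H'$ have spin-independent static limits and corrections of order $1/M$. In the notation of Ref. [4], $g_{PV}=g_{VP}=g+(g_1-g_2)/M$ and $g_{VV}=g+(g_1+g_2)/M$. The constants $k_i$, $\kappa_i$ and $r_i$ are static.

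In the first line of Eq. (11), $m_a$ is the physical boson mass, and $\delta$ is the physical mass of the intermediate heavy meson minus that of the external one. The corresponding mass insertions must be subtracted from the two-loop graphs.

## III. TWO-LOOP CORRECTIONS

Write $x=m_a^2$, $y=m_b^2$, $\ell=\ln(x/y)$ and $s=\omega_a+\omega_b$, and set $\mu=1$ in intermediate steps. The static graphs require

$$S_0=\int_a^S\!\!\int_b^S\frac1{s^2},\qquad S_j=\int_a^S\!\!\int_b^S\Big(\frac{\omega_a-\omega_b}{s}\Big)^j\ \ (j=1,2),\qquad U=\int_a^S\!\!\int_b^P\frac1{\omega_bs}.\tag{12}$$

These converge for $0<n<1$. We derive identities there and continue in $n$.

The propagator along the heavy quark line, $G(\tau)=\int^Se^{-\omega\tau}$, obeys

$$G''+\frac n\tau G'=m^2G,\qquad \frac{\partial G'}{\partial m^2}=\frac\tau2G,\qquad \int^Pe^{-\omega\tau}=-\frac{G'}\tau .\tag{13}$$

Let $Y=-\int_0^\infty G_aG_b'\,d\tau=\frac12(I_aI_b-S_1)$. Integration by parts gives

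$$\tfrac14(I_aI_b-S_2)=\int_0^\infty\tau G_a'G_b'\,d\tau=-yS_0-(n-1)Y .$$

The parts odd and even under $a\leftrightarrow b$ are

$$S_1=-\frac{x-y}{n-1}S_0,\qquad S_2=(2n-1)I_aI_b+2(x+y)S_0 .\tag{14}$$

The second relation in Eq. (13) implies $\partial_yY=-S_0/2$, or

$$(x-y)\partial_yS_0+(n-2)S_0=-(n-1)I_a\partial_yI_b .$$

At each order in $\epsilon$ the homogeneous solution is a multiple of $x-y$, which the symmetry of $S_0$ excludes. Hence, up to $O(\epsilon)$,

$$S_0=-\frac{(1-\epsilon)^2(xy)^{-\epsilon}}{\epsilon^2(1-2\epsilon)}\Big[x+y-\epsilon(x-y)\ell+2\epsilon^2(x-y)D\Big],\tag{15}$$

where $D={\rm Li}_2(1-y/x)+\ell^2/4$. This integral is proportional to the known vacuum sunset with one massless line [15].

Next, $U=\int_0^\infty G_aQ_b\,d\tau$ with $Q=\int^Pe^{-\omega\tau}/\omega$. Scaling and Eq. (13) give $(2y\partial_y-n)Q_b=G_b'$, so

$$(2y\partial_y-n)U=-Y .$$

For $0<n<1$ we have $0<U<I_aI_b$, and the upper bound vanishes as $y\to\infty$. The homogeneous solution $y^{n/2}$ is therefore absent from the large $y$ expansion. This fixes

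$$\begin{aligned}U=\frac{(xy)^{-\epsilon}}{\epsilon^2}\Big\{\frac{xy}2+\frac{1-\epsilon}{4(1-2\epsilon)}\Big[&-\frac{x^2}3-y^2-\epsilon(u_1\ell+2u_2)\\&+2\epsilon^2\Big(u_1D+u_3\ell+2u_4-\frac{32}3m_am_b^3\,\Omega\Big)\Big]\Big\},\end{aligned}\tag{16}$$

where

$$\begin{aligned}u_1&=-\tfrac13x^2+2xy+y^2,&u_2&=\tfrac19x^2-2xy+y^2,\\u_3&=\tfrac19x^2-\tfrac43xy-y^2,&u_4&=-\tfrac1{27}x^2+\tfrac43xy-y^2,\end{aligned}$$

and, with $z=m_a/m_b$,

$$\Omega=\int_0^z\frac{\ln t\,dt}{t^2-1}=\tfrac12\Big[\tfrac{\pi^2}6-{\rm Li}_2(1-z)-{\rm Li}_2(-z)-\ln z\ln(1+z)\Big].$$

Equations (15) and (16) can be verified by substitution, using

$$y\partial_yD=-\frac{(x+y)\ell}{2(x-y)},\qquad y\partial_y\Omega=-\frac{m_am_b\,\ell}{4(x-y)} .$$

We now turn to the graphs. On the heavy quark line, rotational invariance gives $\langle\phi(\tau)\,\partial_i\phi(0)\rangle=0$. The bosons from the current and from $V_\tau$ therefore never contract with those from the linear axial vertex. Below, a factor $\Lambda^{-4}$ and a sum over $a,b$ are understood in each two-loop term.

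The $\phi^4$ term of the current gives

$$\tfrac1{24}(C_aC_b+N_{ab}+X_{ab})I_aI_b .\tag{17}$$

Define $c_a$ by $\Lambda^{-2}\sum_BI_b[t_B,[t_B,t_A]]=c_at_A$. By Eq. (3), the tadpole multiplies the axial vertex by $1-c_a/6$. The boson kinetic term $\frac12f^2{\rm tr}A_\mu^2$ gives the residue $1+c_a/3$. These factors cancel in the heavy meson self energy. In the current tadpole the residue gives

$$-\tfrac16(C_aC_b+N_{ab}-2X_{ab})I_aI_b .\tag{18}$$

Contracting the $\phi^2$ term of the current with $V_\tau$ gives

$$\tfrac14\big(\{t_A,t_B\}[t_A,t_B]\big)_{qq}Y=\tfrac14N_{ab}S_1 .\tag{19}$$

Two vector vertices have the correlator

$$\langle V_\tau(\tau)V_\tau(0)\rangle=-\tfrac18[t_A,t_B]^2\int_a^S\!\!\int_b^S(\omega_a-\omega_b)^2e^{-s\tau}.$$

They change the heavy meson residue by $\delta Z=-\int_0^\infty\tau\langle V_\tau V_\tau\rangle d\tau$, and so contribute

$$\tfrac12\delta Z=-\tfrac18(N_{ab}-X_{ab})S_2 .\tag{20}$$

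Taking the logarithm adds $-\frac18C_aC_bI_aI_b$. It also removes the product of the current tadpole with the axial loop. No two-loop graph of order $g^2$ is left in $\ln\Phi$.

The purely axial graphs contribute $-\frac12\ln(1+z_1+z_2)$, where $z_1=3g^2\sum_aC_aI_a/\Lambda^2$ and $z_2=-\Sigma_4'(0)$. The nested and crossed spin factors are $\sigma^i\sigma^j\sigma^j\sigma^i=9$ and $\sigma^i\sigma^j\sigma^i\sigma^j=-3$. Thus

$$-\Sigma_4(E)=g^4\int_a^P\!\!\int_b^P\Big\{\frac{9N_{ab}}{(\omega_a-E)^2}\Big[\frac1{s-E}-\frac1{\omega_b}\Big]-\frac{3X_{ab}}{(\omega_a-E)(s-E)(\omega_b-E)}\Big\}.\tag{21}$$

The term $1/\omega_b$ subtracts the mass shift of the intermediate meson. That shift, and the shift of the external mass, are already contained in $\delta$.

Let $[ijk]=\int_a^P\int_b^P\omega_a^{-i}\omega_b^{-j}s^{-k}$. Since $\int^P(-\partial_\omega F)=\int^S\omega F$, we have $[211]+[112]=U$. Also $[211]+[121]=I_aI_b$. Partial fractions and the symmetry of $X_{ab}$ then give

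$$\begin{aligned}z_2/g^4&=9N_{ab}\big(2[301]+[202]-2[310]\big)-3X_{ab}\big([211]+[121]+[112]\big)\\&=-(9N_{ab}+3X_{ab})U-\tfrac32X_{ab}I_aI_b .\end{aligned}\tag{22}$$

Adding $z_1^2/4-z_2/2$ to the S-wave terms, the static two-loop contribution to $\Lambda^4\ln\Phi$ is

$$\begin{aligned}\mathcal T_q=\sum_{ab}\Big\{&\tfrac18(3X_{ab}-N_{ab}-2C_aC_b)I_aI_b+\tfrac14N_{ab}S_1-\tfrac18(N_{ab}-X_{ab})S_2\\&+\tfrac34g^4\Big[(3C_aC_b+X_{ab})I_aI_b+2(3N_{ab}+X_{ab})U\Big]\Big\}.\end{aligned}\tag{23}$$

Its nonpolynomial poles must cancel against the one-loop graphs of Section II. This is Weinberg's consistency condition [16]. Each integral has a pole $(\gamma_aL_a+\gamma_bL_b)/\epsilon$, with

| | $I_aI_b$ | $S_1$ | $S_2$ | $U$ |
|---|---|---|---|---|
| $\gamma_a$ | $-xy$ | $xy-x^2$ | $4x^2-xy$ | $x^2/6-xy$ |
| $\gamma_b$ | $-xy$ | $y^2-xy$ | $4y^2-xy$ | $y^2/2$ |

Relabel the indices so that every logarithm is $L_a$. The terms in $x^2L_a$ give only $s_1^a$ and $s_4^a$, because

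$$\sum_bC_b=\tfrac83,\quad\sum_bN_{ab}=\tfrac83C_a,\quad\sum_bN_{ba}=d_a-\tfrac13C_a,\quad\sum_bX_{ab}=-\tfrac13C_a .\tag{24}$$

The terms in $xyL_a$ have the coefficient

$$\tfrac12(1-9g^4)(C_aC_b+N_{ab})-(1+3g^4)X_{ab},$$

and Eqs. (4)–(7) give

$$\sum_by\,(C_aC_b+N_{ab})=\tfrac53s_1^a+\tfrac{11}9s_2^a+\tfrac59s_3^a,\qquad\sum_by\,X_{ab}=-\tfrac23s_1^a+\tfrac19s_2^a+\tfrac5{18}s_3^a .\tag{25}$$

All these poles can therefore be absorbed in the $k_i$. This tests the calculation, since it relies on the cancellation of $N_{ba}$ and on the equal coefficients of $C_aC_b$ and $N_{ab}$.

The one-loop pole $\sum_aC_am_a^2/\epsilon$ also contains logarithms, through the physical masses. The one-loop masses of Ref. [17] give $\Lambda^{-2}\sum_a(\frac43s_1^a-\frac59s_3^a-\frac29s_4^a)I_a$ for the nonpolynomial part of its numerator. The $k_i$ remove this with no finite remainder.

Renormalization thus adds $(\gamma_ax^{-\epsilon}+\gamma_by^{-\epsilon})/\epsilon^2$ to each integral. Polynomials in $x$ and $y$ are absorbed in the $r_i$. With $\Theta={\rm Li}_2(1-y/x)+\frac12L_a^2$, the result is

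$$\begin{aligned}I_aI_b&\to xyL_aL_b,\\S_1&\to(x-y)\big[(x-y)\Theta+yL_aL_b-xL_a-yL_b\big],\\S_2&\to-4(x^2-y^2)\Theta+y(x-4y)L_aL_b+4xy(L_a+L_b),\\U&\to\tfrac12u_1\Theta-\tfrac12y^2L_aL_b-\tfrac{16}3m_am_b^3\Omega+x\big(\tfrac5{18}x-\tfrac{13}6y\big)L_a+y\big(\tfrac16x+\tfrac32y\big)L_b .\end{aligned}\tag{26}$$

We write $\bar{\mathcal T}_q$ for Eq. (23) with these replacements.

## IV. 1/M CORRECTIONS AT TWO LOOPS

The hyperfine term adds $h-e_H$ to each energy denominator. This vanishes in the S-wave graphs, which do not change the spin state. In the axial graphs we use

$$\sigma^i\sigma^k\sigma^i=-\sigma^k,\qquad \sigma^i\sigma^j\sigma^k\sigma^i\sigma^j=5\sigma^k .$$

An insertion in the one-loop graph then has spin factor $-4e_H$. Insertions in the three denominators of the nested graph have factors $(-12,-8,-12)e_H$. For the crossed graph they are $(4,8,4)e_H$. In the mass subtraction, the inner loop $3/\omega_b$ becomes $3/\omega_b+4h/\omega_b^2$.

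Differentiating with respect to $E$, the terms linear in $e_H$ are

$$\begin{aligned}\delta z_2&=e_Hg^4\Big\{N_{ab}\big(72[401]+40[302]+16[203]-72[410]+8[320]\big)\\&\qquad\qquad-X_{ab}\big(16[311]+20[221]+16[113]\big)\Big\},\\\delta(z_1^2/4)&=12e_Hg^4C_aC_b[320].\end{aligned}$$

Put $T_1=[221]$, $T_2=[212]$ and $T_3=[113]$. Partial fractions give

$$[401]=[410]-[311],\quad[311]=[320]-T_1,\quad[302]=[311]-T_2,\quad[203]=T_2-T_3 .$$

The contribution to $\ln\Phi$ is therefore $e_Hg^4$ times

$$\big[12(C_aC_b+N_{ab})+8X_{ab}\big]P_3^aI_b+N_{ab}(-16T_1+12T_2+8T_3)+X_{ab}(2T_1+8T_3).\tag{27}$$

To evaluate the $T_i$, let $R(\tau)=\int^Pe^{-\omega\tau}/\omega^2$. Then

$$T_1=\int_0^\infty\! R_aR_b\,d\tau,\qquad T_2=-\int_0^\infty\!\tau R_aR_b'\,d\tau,\qquad T_3=\tfrac12\int_0^\infty\!\tau^2R_a'R_b'\,d\tau .$$

The cosine transforms of $R$ and $-\tau R'$ are $\rho$ and $(\nu\rho)'$, where

$$\rho(\nu)=\frac{P_1(m,0)-P_1(\sqrt{m^2+\nu^2},0)}{\nu^2}.\tag{28}$$

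We apply Parseval's theorem and separate the two terms of Eq. (28), taking Hadamard finite parts (fp) at $\nu=0$. Products containing the first term follow from $\frac2\pi\,{\rm fp}\int_0^\infty\rho\,d\nu/\nu^2=-P_4$. The product of the second terms has no $1/\nu$ tail at $n=3$. Its continuation is therefore finite, and reduces to

$$E_j={\rm fp}\int_0^\infty\frac{d\nu}{\nu^{2j}}\sqrt{(x+\nu^2)(y+\nu^2)},\qquad j=0,1,2 .$$

The substitution $\nu\to m_am_b/\nu$ shows that $xyE_2=E_0$. We find

$$\begin{aligned}T_1&=-P_1^aP_4^b-P_1^bP_4^a+\tfrac{8\pi}9\big[2E_0+(x+y)E_1\big],\\T_2&=-2P_1^aP_4^b+P_1^bP_4^a+\tfrac{8\pi}9\big[E_0+(2x-y)E_1\big],\\T_3&=P_1^aP_4^b+P_1^bP_4^a+\tfrac{4\pi}9\big[5E_0-2(x+y)E_1\big].\end{aligned}\tag{29}$$

Let $m_>$ and $m_<$ be the larger and smaller mass, and let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals with $k^2=1-m_<^2/m_>^2$. With the measure $d\nu/\sqrt{(x+\nu^2)(y+\nu^2)}$, the finite parts of the integrals of $1$ and $\nu^2$ are $\mathbf K/m_>$ and $-m_>\mathbf E$. One integration by parts and the substitution above then give

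$$E_0=\frac13\Big[\frac{2xy}{m_>}\mathbf K-(x+y)m_>\mathbf E\Big],\qquad E_1=\frac{x+y}{m_>}\mathbf K-2m_>\mathbf E .\tag{30}$$

Both vanish for equal masses.

By Eq. (25), the pole of the first term in Eq. (27) is absorbed in the $\kappa_i$. The other terms have the pole $(24N_{ab}+8X_{ab})P_1^b/\epsilon$. There is one further contribution, from the pole $2\delta^2/\epsilon$ of the one-loop graph. The physical splitting contains the nonanalytic piece

$$C_a\,\delta=-\frac{3g^2}{\Lambda^2}\sum_b(N_{ab}-C_aC_b)P_1^b+\dots,$$

whose cross term with $h-e_H$ adds $-24(N_{ab}-C_aC_b)P_1^b/\epsilon$ to Eq. (27). The $N_{ab}$ terms cancel, as they must, since no counterterm has their flavor structure. By Eq. (24), the rest is proportional to $\sum_aC_aP_1^a$ and is absorbed in $b_{HH'}$.

The renormalized sum of Eq. (27) is $\pi\mathcal W_q$, with

$$\begin{aligned}\mathcal W_q=\sum_{ab}\Big\{&-\big[12(C_aC_b+N_{ab})+8X_{ab}\big]m_am_b^2L_b-16N_{ab}\big[m_b^3(L_a+1)+2yE_1\big]\\&+\tfrac{16}3X_{ab}\big[4E_0-(x+y)E_1-m_a^3(L_b+1)\big]\Big\}.\end{aligned}\tag{31}$$

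The logarithms of $\mathbf K$ cancel the explicit ones as $m_\pi\to0$, so this limit is finite.

Combining Eqs. (11), (23), (26) and (31), we obtain for all eight mesons

$$\boxed{\ \ln\frac{\Phi_{Hq}}{\alpha_H}=\mathcal F_{Hq}+\frac{\bar{\mathcal T}_q+\pi g^4e_H\,\mathcal W_q}{(4\pi f)^4}\ }\tag{32}$$

This is our main result. The omitted terms are either of order $p^6$, or of order $p^5$ and independent of the heavy quark mass and spin. The latter cancel in $R_1$, as do $\bar{\mathcal T}_q$, the $k_i$ and the $r_i$. Hence

$$\begin{aligned}\ln R_1={}&\frac12\ln\frac{M_BM_{D_s}}{M_{B_s}M_D}+\mathcal F_{B_s}-\mathcal F_B-\mathcal F_{D_s}+\mathcal F_D\\&+\frac{3\pi g^4}{4\Lambda^4}(\Delta_D-\Delta_B)(\mathcal W_s-\mathcal W_u)+O(p^6).\end{aligned}\tag{33}$$

The new logarithms are simplest for $m_\pi=0$ and $m_\eta^2=\frac43m_K^2$, the limit used in Ref. [4]. The coefficients of $L^2$ in the four entries of Eq. (26) are

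$$xy,\qquad \tfrac12(x^2-y^2),\qquad xy-2x^2-2y^2,\qquad \tfrac12xy-\tfrac1{12}x^2-\tfrac14y^2 .$$

Keeping physical masses in $\mathcal F$ and summing over flavors, the leading two-loop terms are

$$\delta\ln\frac{f_{B_s}}{f_B}=\Big(\frac{3995}{216}g^4-\frac18\Big)\frac{m_K^4L_K^2}{\Lambda^4},\tag{34}$$

$$\delta\ln R_1=-\pi g^4\Big(29+\frac{518}{9\sqrt3}\Big)\frac{(\Delta_D-\Delta_B)\,m_K^3L_K}{\Lambda^4}.\tag{35}$$

For two flavors, set $C=\frac32$, $N=\frac94$ and $X=-\frac34$. Then $\mathcal W=-16m_\pi^3(5L_\pi+2)$, and $\bar{\mathcal T}=6g^4m_\pi^4L_\pi^2$ up to terms of the form already in Eq. (11). Let $\zeta=m_\pi^2/(4\pi f_\pi)^2$, so that $m_\pi^2/\Lambda^2=\zeta(1-4\zeta L_\pi+\dots)$. The static decay constant becomes

$$\frac\Phi\alpha=1-\frac34(1+3g^2)\zeta L_\pi+a_1\zeta+\Big(\frac{105}{32}+\frac{171}{16}g^2+\frac{273}{32}g^4\Big)\zeta^2L_\pi^2+a_2\zeta^{3/2}+\zeta^2(a_3L_\pi+a_4),\tag{36}$$

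where the $a_i$ are combinations of low energy constants.

The result passes three checks besides the cancellation of poles.

First, if the axial vertices commuted, the one-loop residue would exponentiate. Replacing $-3X_{ab}$ by $9N_{ab}=9C_aC_b$ in Eq. (22) indeed gives $z_2=z_1^2/2$.

Second, the three-flavor result must reduce to the two-flavor one when $m_\pi\ll m_K$. Expanding Eq. (26), the coefficient of $m_\pi^2L_\pi$ in $\bar{\mathcal T}_q$ is

$$\sum_{b=K,\eta}\Big[-\tfrac12(1-9g^4)(C_\pi C_b+N_{\pi b})+(1+3g^4)X_{\pi b}\Big]m_b^2L_b .$$

This vanishes for $q=s$, as isospin requires. For $q=u$ and $g=0$ it equals $-\frac32m_K^2L_K$. That is exactly the effect of the known shift $f\to f(1-m_K^2L_K/\Lambda^2)$ [17] in the one-loop pion logarithm.

Third, in the two-flavor theory the kaon is a heavy isodoublet with $g=0$ [18]. The known leading logarithms of the pion decay constant [19] are $f/f_\pi=1+2\zeta L_\pi-\zeta^2L_\pi^2$. Equation (36) then predicts that the coefficient of $\zeta^2L_\pi^2$ in $f_K/f_\pi$ is

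$$\tfrac{105}{32}-\tfrac32-1=\tfrac{25}{32}.$$

The relativistic two-loop result, in Eqs. (6), (18) and (19) of Ref. [12], gives $4\left(\frac{337}{384}-\frac{131}{192}\right)=\frac{25}{32}$. The $g^0$ double logarithm of Eq. (36) is thus implicit in that work, and the two calculations agree.

To indicate the size of the corrections, take $g=0.5$, $f=132$ MeV, $m_K=495$ MeV, $\Delta_D-\Delta_B=96$ MeV and $\mu=1$ GeV. Equation (34) gives about $0.016$, and Eq. (35) about $0.026$. Both exceed present lattice errors on these ratios [10]. These numbers are not predictions for the full corrections, because their dependence on $\mu$ is compensated by counterterms.

## V. CONCLUSIONS

The chiral expansion of the heavy meson decay constants has been carried to two loops. Equation (32) contains all terms of order $m_q^2$, $m_q/M$ and $m_q^{3/2}/M$, in closed form for unequal boson masses. Equation (33) gives the first two-loop term in $R_1$. The leading logarithms in Eqs. (34)–(36) depend only on $g$, $f$ and meson masses.

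The counterterms have not been determined here. At order $m_q^2$, the ratio $f_{B_s}/f_B$ involves five new constants: $k_1$, $k_2$, $k_3$, $r_1$ and $r_2$. At order $m_q^{3/2}/M$, $R_1$ involves the three $\kappa_i$ and the $1/M$ part of $b_{PV}$. Lattice data at several light quark masses could constrain them, and would test whether the three-flavor expansion is useful at the physical strange quark mass. Terms of order $m_q^2/M$ remain to be computed.

## References

[1] B. Grinstein, E. Jenkins, A. Manohar, M. Savage and M. Wise, Nucl. Phys. B380 (1992) 369.

[2] J. Goity, Phys. Rev. D46 (1992) 3929.

[3] B. Grinstein, Phys. Rev. Lett. 71 (1993) 3067.

[4] C. G. Boyd and B. Grinstein, Nucl. Phys. B442 (1995) 205, hep-ph/9402340.

[5] D. Arndt and C.-J. D. Lin, Phys. Rev. D70 (2004) 014503.

[6] A. Bazavov et al., Phys. Rev. D85 (2012) 114506.

[7] L. S. Geng, M. Altenbuchinger and W. Weise, Phys. Lett. B696 (2011) 390; M. Altenbuchinger, L. S. Geng and W. Weise, arXiv:1109.0460.

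[8] F. Guyton and S. Meinel, arXiv:2609.11026.

[9] C. Cornella, M. Ferré, M. König and M. Neubert, arXiv:2601.14361.

[10] Flavour Lattice Averaging Group, arXiv:2411.04268.

[11] G. Amorós, J. Bijnens and P. Talavera, Nucl. Phys. B568 (2000) 319.

[12] B. Ananthanarayan, J. Bijnens, S. Friot and S. Ghosh, arXiv:1711.11328.

[13] J. McGovern and M. Birse, Phys. Lett. B446 (1999) 300.

[14] M. Wise, Phys. Rev. D45 (1992) 2188; G. Burdman and J. Donoghue, Phys. Lett. B280 (1992) 287; T.-M. Yan et al., Phys. Rev. D46 (1992) 1148.

[15] A. Davydychev and J. Tausk, Nucl. Phys. B397 (1993) 123.

[16] S. Weinberg, Physica A96 (1979) 327; J. Bijnens, G. Colangelo and G. Ecker, hep-ph/9808421.

[17] J. Gasser and H. Leutwyler, Nucl. Phys. B250 (1985) 465.

[18] A. Roessl, Nucl. Phys. B555 (1999) 507.

[19] J. Bijnens, G. Colangelo, G. Ecker, J. Gasser and M. Sainio, Nucl. Phys. B508 (1997) 263.
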